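\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\car}{\mathscr{S}}
\newcommand{\cone}{\mathscr{C}}
\newcommand{\Om}{\Omega}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\AC}{\mathrm{AC}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of the inhomogeneous superposition principle]{A short proof of the superposition principle for the inhomogeneous continuity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

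\begin{abstract}
We give a short, self-contained proof of a theorem of Bredies, Carioni and Fanzon: every positive measure solution of $\partial_t\rho_t+\dive(v\rho_t)=g\rho_t$ with finite Hellinger--Kantorovich energy is a mixture of weighted characteristics $t\mapsto h(t)\delta_{\gamma(t)}$. In the variable $\sqrt h\,(1,\gamma)$ the characteristics are Sobolev curves in $\R^{1+d}$, and by homogeneity they can be rescaled into the Sobolev unit ball. All approximating measures then live on one compact set, and a single application of Jensen's inequality both bounds their masses and identifies their limit. No comparison principle, tightness estimate or optimal transport theory is needed, and the homogeneous superposition principle is not used. The recent extension to $\R^d$ by Almi and Sodini follows by a change of variables.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the superposition principle for the continuity equation with a growth term. Let $\Om\subset\R^d$ be compact, for instance the closure of a bounded domain, and let $t\mapsto\rho_t$ be a narrowly continuous curve of finite positive measures on $\Om$ such that
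\begin{equation}\label{eq:cont}
\partial_t\rho_t+\dive(v\rho_t)=g\rho_t\quad\text{in }(0,1)\times\Om,
\end{equation}
with no flux through $\partial\Om$. The velocity $v$ and the growth rate $g$ are Borel maps, subject only to the bound
\begin{equation}\label{eq:energy}
\int_0^1\int_\Om |v(t,x)|^2+|g(t,x)|^2\,d\rho_t(x)\,dt<\infty
\end{equation}
on the Hellinger--Kantorovich energy of \cite{chizat,kmv,lms}. One wants to write $\rho_t$ as a mixture of curves $t\mapsto h(t)\delta_{\gamma(t)}$ whose position $\gamma$ and weight $h\ge0$ obey
\begin{equation}\label{eq:ode}
\dot\gamma(t)=v(t,\gamma(t))\ \text{ a.e.\ in }\{h>0\},\qquad
\dot h(t)=g(t,\gamma(t))\,h(t)\ \text{ a.e.\ in }(0,1).
\end{equation}
Neither equation need have unique solutions, and the weight may vanish and later reappear.

For $g=0$ such a representation is the superposition principle of Ambrosio \cite{ambrosio}, \cite[Theorem 8.2.1]{ags}, a close relative of Smirnov's decomposition of vector measures \cite{smirnov}. Maniglia \cite{maniglia} treated bounded $g$. Under \eqref{eq:energy} alone the result is due to Bredies, Carioni and Fanzon \cite{bcf}. They represent mollified solutions by means of a comparison principle, and show that a coercive version of the energy has compact sublevels on a space of curves of Dirac masses. They then pass to the limit by tightness and uniform integrability, and recover the two equations in \eqref{eq:ode} from separate weak formulations.

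Almi and Sodini \cite{as} have recently proved the principle on all of $\R^d$. Their argument goes through a comparison principle, a two-time representation formula for flows that may blow up, an intermediate superposition theorem for locally Lipschitz coefficients, and a tightness argument on the metric cone over $\R^d$. As they point out, the theory of Liero, Mielke and Savar\'e \cite[Section 8]{lms} also yields a representation, but for the minimal pair $(v,g)$ driving a given curve.

The paper is arranged as follows. Section \ref{sec:prelim} fixes the weak formulation and treats smooth solutions. Section \ref{sec:setting} introduces the space of curves. The principle is proved in Section \ref{sec:main} and transferred to $\R^d$ in Section \ref{sec:whole}.

\subsection{Main result}

Let $\car_\Om$ be the space of narrowly continuous curves of the form $t\mapsto h(t)\delta_{\gamma(t)}$, with $h\geq 0$ and $\gamma(t)\in\Om$. We prove the following statement, which is \cite[Theorem 1.1]{bcf}. Its more precise form \cite[Theorem 4.3]{bcf} is Theorem \ref{thm:main} below.

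\begin{theorem}\label{thm:intro}
If $t\mapsto\rho_t$ is a narrowly continuous positive solution of \eqref{eq:cont} satisfying \eqref{eq:energy}, then there is a finite positive measure $\sigma$ on $\car_\Om$, concentrated on solutions of \eqref{eq:ode}, such that
\begin{equation}\label{eq:rep}
\int\f\,d\rho_t=\int h(t)\f(\gamma(t))\,d\sigma(\gamma,h)
\end{equation}
for all $\f\in C(\Om)$ and $t\in[0,1]$. In the other direction, if a finite positive measure $\sigma$ is concentrated on solutions of \eqref{eq:ode} and
\begin{equation}\label{eq:L1}
\int\!\!\int_0^1 h(t)\big(1+|v(t,\gamma(t))|+|g(t,\gamma(t))|\big)\,dt\,d\sigma(\gamma,h)<\infty,
\end{equation}
then the measures $\rho_t$ given by \eqref{eq:rep} form a narrowly continuous solution of \eqref{eq:cont}.
\end{theorem}

\subsection{Method of proof}

Like \cite{ambrosio,maniglia,bcf,as}, we regularize, follow the smooth characteristics and take a limit. The following choices remove most of the work from this scheme.

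First, we describe a weighted curve by $u=\sqrt h\,(1,\gamma)\in\R^{1+d}$. The regularity required in \cite{bcf} says exactly that $u$ is a Sobolev curve, and zero mass is just the value $u=0$. The integrand in \eqref{eq:rep} is $2$-homogeneous in $u$, so we may divide each curve by its \emph{Sobolev norm} and move the square of that norm into the measure. The approximating measures then all live on the Sobolev unit ball, which is compact for uniform convergence. This replaces the study of the energy in \cite[Section 3.2]{bcf}, as well as the tightness and uniform integrability arguments.

Second, in the variable $u$ the system \eqref{eq:ode} is a single equation, and we measure its failure by a squared $L^2$ norm. One estimate on this defect, \eqref{eq:approx2}, gives both the mass bound and the validity of \eqref{eq:ode} in the limit.

Third, we mollify in time as well as in space. The regularized equation then holds classically, and the weight of a characteristic is simply the density times the Jacobian of the flow. No uniqueness theorem for measure solutions is required.

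Several ingredients are borrowed. The radius $\sqrt h$ and the freedom to rescale measures on a cone come from \cite{lms}, and rescalings of curves are used in both \cite{bcf} and \cite{as}. Adding a constant to the mollified density is an idea of \cite{bcf}. Comparing rough coefficients with continuous ones, and estimating mollified quotients by Jensen's inequality, follow \cite[Chapter 8]{ags}. For divergence-free vector measures, Liouville's theorem and a compact space of curves are the basis of Smirnov's proof, streamlined by Rodr\'iguez-Arenas and Wengenroth \cite{rw}. Our contribution is the choice of coordinates, normalization and defect that makes an argument of this simple kind work for unbounded $v$ and $g$.

\section{Preliminaries}\label{sec:prelim}

We write $\M^+(Y)$ for the finite positive Borel measures on a metric space $Y$. Narrow convergence means convergence against bounded continuous functions. A measure is concentrated on a set if that set contains a Borel set of full measure. By $\AC^2$ we denote the absolutely continuous maps on $[0,1]$ with derivative in $L^2$.

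We use the following textbook fact. If $Y$ is compact, a bounded sequence in $\M^+(Y)$ has a narrowly convergent subsequence $\sigma_n\to\sigma$, and then $\int F\,d\sigma\le\liminf_n\int F\,d\sigma_n$ for every lower semicontinuous $F\ge0$.

\subsection{Weak solutions}\label{sec:weak}

Let $t\in[0,1]\mapsto\rho_t\in\M^+(\Om)$ be narrowly continuous, set $\rho:=dt\otimes\rho_t$, and let $v,g\in L^1(\rho)$. As in \cite{bcf}, equation \eqref{eq:cont} means that
\begin{equation}\label{eq:weak}
\int(\partial_t\f+v\cdot\nabla\f+g\f)\,d\rho=0\qquad\text{for all }\f\in C_c^\infty((0,1)\times\R^d).
\end{equation}
The test functions need not vanish on $\partial\Om$, which expresses the no-flux condition.

We extend $v$ and $g$ by zero to $\R^{1+d}$, and put $\rho_t:=\rho_0$ for $t<0$ and $\rho_t:=\rho_1$ for $t>1$. Then \eqref{eq:weak} holds for all $\f\in C_c^\infty(\R^{1+d})$. Indeed, $a(t):=\int\f(t,\cdot)\,d\rho_t$ is continuous and compactly supported. On each of $(-\infty,0)$, $(0,1)$ and $(1,\infty)$ its distributional derivative is the integrable function $b(t):=\int(\partial_t\f+v\cdot\nabla\f+g\f)\,d\rho_t$; on the middle interval, test \eqref{eq:weak} with $\chi(t)\f$ for $\chi\in C_c^\infty(0,1)$. Hence $\int_\R b\,dt=0$.

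\subsection{Characteristics of smooth solutions}

\begin{lemma}\label{lem:smooth}
Let $V\subset\R^d$ be a closed ball. Let $\varrho>0$, $v$ and $g$ be smooth on $\R^{1+d}$, with $\partial_t\varrho+\dive(v\varrho)=g\varrho$ and $v=0$ outside $\R\times V$. Then there are solutions $(\gamma_x,h_x)\colon[0,1]\to V\times(0,\infty)$ of \eqref{eq:ode}, smooth in $(t,x)\in[0,1]\times V$, such that
\begin{equation}\label{eq:smooth}
\int_V h_x(t)\f(\gamma_x(t))\,dx=\int_V\f(x)\varrho(t,x)\,dx\qquad\text{for all }\f\in C(V),\ t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $X_t$ be the flow of $v$ with $X_0=\mathrm{id}$. Each $X_t$ is a diffeomorphism of $\R^d$ which fixes the points outside $V$, and so maps $V$ onto $V$. Set
\[
\gamma_x(t):=X_t(x),\qquad J_x(t):=\det\nabla X_t(x)>0,\qquad h_x(t):=\varrho(t,\gamma_x(t))\,J_x(t).
\]
Then \eqref{eq:smooth} is the change of variables formula. Liouville's formula $\dot J_x=(\dive v)(t,\gamma_x)J_x$ gives
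$\dot h_x=(\partial_t\varrho+v\cdot\nabla\varrho+\varrho\dive v)(t,\gamma_x)\,J_x=g(t,\gamma_x)h_x$.
\end{proof}

\section{Functional setting}\label{sec:setting}

Throughout this section $V\subset\R^d$ is a nonempty compact set.

\subsection{Weighted curves as curves in a Euclidean cone}\label{sec:cone}

Following \cite{bcf}, we equip $\cone_V:=\{h\delta_x: h\ge0,\ x\in V\}$ with the flat distance
\[
\mathrm d_F(\mu,\nu):=\sup\Big\{\int\f\,d(\mu-\nu):\|\f\|_\infty\le1,\ \Lip\f\le1\Big\},
\]
and the space $\car_V$ of narrowly continuous curves $[0,1]\to\cone_V$ with the corresponding supremum distance. Its elements are written $(\gamma,h)$. Where $h(t)=0$ the point $\gamma(t)$ is irrelevant, and any expression with a factor $h(t)$ or $\sqrt{h(t)}$ is read as zero.

Both narrowly and for $\mathrm d_F$,
\begin{equation}\label{eq:conv}
h_n\delta_{x_n}\to h\delta_x\quad\Longleftrightarrow\quad h_n\to h\ \text{ and, if }h>0,\ x_n\to x.
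\end{equation}
For the forward implication, test with $1$ and $\min\{1,|\cdot-x|\}$; the other is immediate. As $V$ is bounded, the right-hand side also describes the convergence $\sqrt{h_n}(1,x_n)\to\sqrt h(1,x)$ in the closed cone
\[
C_V:=\{r(1,x):r\ge0,\ x\in V\}\subset\R^{1+d}.
\]
Uniform convergence of continuous maps on $[0,1]$ depends only on the topology of the target. We may therefore identify, as topological spaces,
\[
\car_V=C([0,1];C_V),\qquad u=\sqrt h\,(1,\gamma),
\]
and we use $u$ and $(\gamma,h)$ interchangeably. For $\lambda>0$, the curve $\lambda u$ corresponds to $(\gamma,\lambda^2h)$.

If $f$ is continuous on $[0,1]\times V$, then $\sqrt{h(t)}f(t,\gamma(t))$ and $h(t)f(t,\gamma(t))$ are continuous functions of $(t,u)$; where $u(t)=0$, this holds because $f$ is bounded. If $f$ is Borel, they are Borel. Suppose that \eqref{eq:rep} holds for all $\f\in C(V)$ and $t\in[0,1]$. Both of its sides are integrals of $\f$ against finite measures, so it extends to Borel $\f\ge0$, and Tonelli's theorem gives
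\begin{equation}\label{eq:tonelli}
\int\!\!\int_0^1h(t)f(t,\gamma(t))\,dt\,d\sigma=\int_0^1\!\!\int f(t,x)\,d\rho_t(x)\,dt\qquad\text{for all Borel }f\ge0.
\end{equation}

\subsection{A compact set and a defect functional}

The class of regular curves in \cite{bcf} is
\[
\Ha_V:=\{(\gamma,h)\in\car_V: h,\ \sqrt h,\ \sqrt h\gamma\in\AC^2\}=\{u\in\car_V:u\in\AC^2\}.
\]
The two sets agree because the square of an $\AC^2$ function is in $\AC^2$. For such curves $\gamma$ is locally absolutely continuous on $\{h>0\}$. We denote by $\Ha_V^{v,g}$ the set of those that solve \eqref{eq:ode}, and we put
\[
N(u):=|u(0)|^2+\int_0^1|\dot u|^2\,dt,\qquad K:=\{u\in\Ha_V:N(u)\le1\}.
\]
For $x\in V$ let $A(x)\colon\R^d\times\R\to\R^{1+d}$ be the linear map $A(x)(a,b):=(0,a)+\frac b2(1,x)$, and let $L:=2\max_{x\in V}\|A(x)\|^2$. The \emph{defect} of $u\in\Ha_V$ with respect to a Borel field $c\colon[0,1]\times V\to\R^d\times\R$ is
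\[
D_c(u):=\int_0^1\big|\dot u-\sqrt h\,A(\gamma)\,c(t,\gamma)\big|^2\,dt\in[0,\infty].
\]
Clearly $D_c(\lambda u)=\lambda^2D_c(u)$ for $\lambda>0$, and for any two fields $c,\tilde c$
\begin{equation}\label{eq:triangle}
D_c(u)\le2D_{\tilde c}(u)+L\int_0^1h\,|c-\tilde c|^2(t,\gamma)\,dt.
\end{equation}

\begin{lemma}\label{lem:K}
\leavevmode
\begin{itemize}
\item[(i)] $K$ is compact in $\car_V$, and $\|h\|_\infty\le2$ on $K$. If $c$ is continuous, then $D_c$ is lower semicontinuous on $K$.
\item[(ii)] A curve $u\in\Ha_V$ solves \eqref{eq:ode} if and only if $D_{(v,g)}(u)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every $u\in K$ satisfies $h(t)\le|u(t)|^2\le2$ and $|u(t)-u(s)|\le|t-s|^{1/2}$, so $K$ is relatively compact by the Ascoli--Arzel\`a theorem. Let $u_n\in K$ converge uniformly to $u$. Since $\dot u_n$ is bounded in $L^2$, we have $u\in\AC^2$ and $\dot u_n\rightharpoonup\dot u$ weakly in $L^2$. For continuous $c$, the functions $\sqrt{h_n}A(\gamma_n)c(t,\gamma_n)$ converge to $\sqrt hA(\gamma)c(t,\gamma)$ pointwise and boundedly, hence in $L^2$. Weak lower semicontinuity of the norm yields $u\in K$ and $D_c(u)\le\liminf_nD_c(u_n)$.

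(ii) Write $r=\sqrt h$, so that $\dot h=2r\dot r$. Almost everywhere on $\{h=0\}=\{u=0\}$ we have $\dot u=0$ and $\dot h=0$, so neither condition imposes anything there. Almost everywhere on $\{h>0\}$,
\[
\dot u-rA(\gamma)(v,g)=\big(\dot r-\tfrac12rg\big)(1,\gamma)+r\,(0,\dot\gamma-v),
\]
with $v$ and $g$ evaluated at $(t,\gamma(t))$. This vanishes exactly when $\dot h=gh$ and $\dot\gamma=v$.
\end{proof}

\section{The decomposition theorem}\label{sec:main}

We can now state Theorem \ref{thm:intro} in its precise form.

\begin{theorem}\label{thm:main}
Let $\Om\subset\R^d$ be nonempty and compact, and let $v\colon(0,1)\times\Om\to\R^d$ and $g\colon(0,1)\times\Om\to\R$ be Borel.
\begin{itemize}
\item[(a)] Let $t\in[0,1]\mapsto\rho_t\in\M^+(\Om)$ be narrowly continuous and satisfy \eqref{eq:energy} and \eqref{eq:weak}. Then there is $\sigma\in\M^+(\car_\Om)$, concentrated on $\Ha_\Om^{v,g}\cap\{\|h\|_{L^1}=1\}$, such that $\int\|h\|_\infty\,d\sigma<\infty$ and \eqref{eq:rep} holds for all $\f\in C(\Om)$ and $t\in[0,1]$.
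\item[(b)] Let $\sigma\in\M^+(\car_\Om)$ be concentrated on $\Ha_\Om^{v,g}$ and satisfy \eqref{eq:L1}. Then $\int\|h\|_\infty\,d\sigma<\infty$, and \eqref{eq:rep} defines a narrowly continuous curve in $\M^+(\Om)$ which satisfies \eqref{eq:weak}.
\end{itemize}
\end{theorem}

\subsection{Proof of the converse implication (b)}

This is a direct verification, much as in \cite{bcf}. On $\Ha_\Om^{v,g}$ we have
\[
\|h\|_\infty\le\int_0^1\big(h+|\dot h|\big)\,dt=\int_0^1h\,\big(1+|g(t,\gamma)|\big)\,dt,
\]
so $\int\|h\|_\infty\,d\sigma<\infty$. Thus \eqref{eq:rep} defines finite measures $\rho_t$, which are narrowly continuous in $t$ by dominated convergence. By \eqref{eq:tonelli} and \eqref{eq:L1}, $v$ and $g$ belong to $L^1(\rho)$.

Fix $\f\in C_c^\infty((0,1)\times\R^d)$ and let $f:=\partial_t\f+v\cdot\nabla\f+g\f$. For $\sigma$-a.e.\ curve, $hf(t,\gamma)$ is integrable on $(0,1)$. On each component of $\{h>0\}\cap(0,1)$ it is, by \eqref{eq:ode}, the derivative of the locally absolutely continuous function $h\f(t,\gamma)$. That function tends to zero at both endpoints of the component, because either $h$ or $\f$ vanishes there. Summing over the components gives $\int_0^1hf(t,\gamma)\,dt=0$. Applying \eqref{eq:tonelli} to $f^+$ and $f^-$, we obtain $\int f\,d\rho=0$, which is \eqref{eq:weak}. \qed

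\subsection{Regularized solutions}

Assume the hypotheses of (a). Extend $\rho$ and $w:=(v,g)$ to $\R^{1+d}$ as in Section \ref{sec:weak}, so that $\rho$ is a locally finite measure and $w\in L^2(\rho)$. From now on $V$ is a closed ball containing $\{x:\dist(x,\Om)\le1\}$.

\begin{lemma}\label{lem:approx}
For each $\e\in(0,1)$ there are curves $u_x^\e=\sqrt{h_x^\e}\,(1,\gamma_x^\e)\in\Ha_V$, smooth in $(t,x)\in[0,1]\times V$ and with $h_x^\e>0$, such that
\begin{align}
\lim_{\e\to0}\int_Vh_x^\e(t)\f(\gamma_x^\e(t))\,dx&=\int\f\,d\rho_t&&\text{for all }\f\in C(V),\ t\in[0,1],\label{eq:approx1}\\
\limsup_{\e\to0}\int_VD_c(u_x^\e)\,dx&\le L\,\|w-c\|_{L^2(\rho)}^2&&\text{for all }c\in C_c(\R^{1+d};\R^d\times\R).\label{eq:approx2}
\end{align}
\end{lemma}

\begin{proof}
Let $\xi_\e\ge0$ be a smooth mollifier on $\R^{1+d}$ supported in the ball of radius $\e$, and set
\[
\rho^\e:=\rho*\xi_\e+\e,\qquad w^\e=(v^\e,g^\e):=\frac{(w\rho)*\xi_\e}{\rho^\e}.
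\]
These functions are smooth, and $w^\e=0$ outside $\R\times V$. Since \eqref{eq:weak} holds on all of $\R^{1+d}$, we have $\partial_t\rho^\e+\dive(v^\e\rho^\e)=g^\e\rho^\e$. Let $(\gamma_x^\e,h_x^\e)$ be the characteristics given by Lemma \ref{lem:smooth}.

By \eqref{eq:smooth}, the integral on the left of \eqref{eq:approx1} equals
\[
\int_V\f(x)\rho^\e(t,x)\,dx=\int\Big(\int_\Om\f(y+z)\,d\rho_{t-s}(y)\Big)\xi_\e(s,z)\,ds\,dz+\e\int_V\f\,dx.
\]
The inner integral tends to $\int\f\,d\rho_t$ as $(s,z)\to0$, by narrow continuity and the uniform continuity of $\f$. This proves \eqref{eq:approx1}.

For $p\in\R^{1+d}$, the vector $w^\e(p)$ is an average of the values $w(q)$, with weight $\xi_\e(p-q)\,d\rho(q)$, and of the value $0$, with weight $\e$. The total weight is $\rho^\e(p)$, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
|w^\e(p)-c(p)|^2\rho^\e(p)\le\int|w(q)-c(p)|^2\,\xi_\e(p-q)\,d\rho(q)+\e|c(p)|^2.
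\end{equation}
By Lemma \ref{lem:K}(ii) we have $D_{w^\e}(u_x^\e)=0$. Using \eqref{eq:triangle} and \eqref{eq:smooth}, and then \eqref{eq:jensen} with $p=q+\zeta$, we find
\begin{align*}
\frac1L\int_VD_c(u_x^\e)\,dx&\le\int_0^1\!\!\int_V|w^\e-c|^2\rho^\e\,dx\,dt\\
&\le\int\|w-c(\cdot+\zeta)\|^2_{L^2(\rho)}\,\xi_\e(\zeta)\,d\zeta+\e\int|c|^2\,dp.
\end{align*}
Since $c$ is continuous with compact support, $c(\cdot+\zeta)\to c$ in $L^2(\rho)$ as $\zeta\to0$, and \eqref{eq:approx2} follows.
\end{proof}

\subsection{Proof of the direct implication (a)}\leavevmode

\medskip
\emph{Step 1: construction of a measure on $K$.}
Let $\eta^\e\in\M^+(K)$ be the image of the measure $N(u_x^\e)\,dx$ on $V$ under the continuous map $x\mapsto u_x^\e/\sqrt{N(u_x^\e)}$. Let $F(u)$ be either $h(t)\f(\gamma(t))$ or $D_c(u)$, with $\f$, $t$ and $c$ as in Lemma \ref{lem:approx}. In both cases $F(\lambda u)=\lambda^2F(u)$, and therefore
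\begin{equation}\label{eq:hom}
\int_KF\,d\eta^\e=\int_VF(u_x^\e)\,dx.
\end{equation}
The total mass
\[
\eta^\e(K)=\int_VN(u_x^\e)\,dx=\int_Vh_x^\e(0)\big(1+|\gamma_x^\e(0)|^2\big)\,dx+\int_VD_0(u_x^\e)\,dx
\]
stays bounded as $\e\to0$, by \eqref{eq:approx1} and by \eqref{eq:approx2} with $c=0$. Since $K$ is compact, $\eta^\e$ converges narrowly to some $\eta\in\M^+(K)$ along a sequence $\e\to0$.

We pass to the limit in \eqref{eq:hom}. The function $h(t)\f(\gamma(t))$ is continuous on $K$, so by \eqref{eq:approx1} the measure $\eta$ satisfies \eqref{eq:rep} for all $\f\in C(V)$ and $t\in[0,1]$. Hence it also satisfies \eqref{eq:tonelli}. The function $D_c$ is lower semicontinuous, so by \eqref{eq:approx2}
\begin{equation}\label{eq:defect}
\int_KD_c\,d\eta\le L\,\|w-c\|^2_{L^2(\rho)}\qquad\text{for all }c\in C_c(\R^{1+d};\R^d\times\R).
\end{equation}

\medskip
\emph{Step 2: $\eta$ is concentrated on $\Ha_\Om^{v,g}$.}
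By \eqref{eq:tonelli} with $f=\dist(x,\Om)$, for $\eta$-a.e.\ curve the continuous function $h\dist(\gamma,\Om)$ has zero integral, and so vanishes identically. Thus $\eta$ is concentrated on the closed subset $\car_\Om$ of $\car_V$.

Choose continuous compactly supported fields $c_n\to w$ in $L^2(\rho)$, and define Borel functions on $K$ by
\[
G_n(u):=2D_{c_n}(u)+L\int_0^1h\,|w-c_n|^2(t,\gamma)\,dt.
\]
By \eqref{eq:defect} and \eqref{eq:tonelli}, $\int G_n\,d\eta\le3L\|w-c_n\|^2_{L^2(\rho)}\to0$. Fatou's lemma shows that the Borel set $\{\liminf_nG_n=0\}$ has full measure. On this set $D_w=0$, because $D_w\le G_n$ by \eqref{eq:triangle}. By Lemma \ref{lem:K}(ii), its elements solve \eqref{eq:ode}.

\medskip
\emph{Step 3: normalization of the weights.}
The function $m(u):=\|h\|_{L^1}$ is continuous and vanishes only at $u=0$. Let $\sigma$ be the image of the measure $m\,\eta$ under the continuous map $T(u):=u/\sqrt{m(u)}$ from $(K\cap\car_\Om)\setminus\{0\}$ to $\car_\Om$. As in \eqref{eq:hom}, integrals of $2$-homogeneous functions are unchanged. Hence $\sigma$ satisfies \eqref{eq:rep}, and
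\[
\sigma(\car_\Om)=\int m\,d\eta\le2\eta(K),\qquad\int\|h\|_\infty\,d\sigma=\int\|h\|_\infty\,d\eta\le2\eta(K).
\]
By Step 2 and inner regularity, $m\,\eta$ is concentrated on a countable union of compact subsets of $(K\cap\Ha_\Om^{v,g})\setminus\{0\}$. The image of this union under $T$ is again a countable union of compact sets, and it has full $\sigma$-measure. It lies in $\Ha_\Om^{v,g}\cap\{\|h\|_{L^1}=1\}$, because \eqref{eq:ode} is unaffected when $h$ is multiplied by a positive constant. This completes the proof of Theorem \ref{thm:main}. \qed

\section{The superposition principle in the whole space}\label{sec:whole}

The case $\Om=\R^d$ was left open in \cite{bcf} and settled in \cite[Theorem 1.1]{as}. We show that it follows from the compact case. The definition of $\car_V$ by curves of measures, the criterion \eqref{eq:conv} and the weak formulation \eqref{eq:weak} carry over to $\R^d$ unchanged.

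\begin{corollary}\label{cor:whole}
Let $v$ and $g$ be Borel, and let $t\in[0,1]\mapsto\rho_t\in\M^+(\R^d)$ be narrowly continuous and satisfy \eqref{eq:energy} and \eqref{eq:weak} with $\Om=\R^d$. Then there is $\sigma\in\M^+(\car_{\R^d})$ such that \eqref{eq:rep} holds for all $\f\in C_b(\R^d)$ and $t\in[0,1]$. It is concentrated on solutions of \eqref{eq:ode} with $\sqrt h\in\AC^2$ and $\gamma$ locally absolutely continuous on $\{h>0\}$.
\end{corollary}

\begin{proof}
The map $\Phi(x):=x/\sqrt{1+|x|^2}$ is a diffeomorphism of $\R^d$ onto the open unit ball $U$, with $\|\nabla\Phi\|\le1$. Define
\[
\bar\rho_t:=\Phi_\#\rho_t,\qquad\bar v(t,\Phi(x)):=\nabla\Phi(x)v(t,x),\qquad\bar g(t,\Phi(x)):=g(t,x),
\]
and let $\bar v$ and $\bar g$ vanish on $\partial U$. For $\f\in C_c^\infty((0,1)\times\R^d)$, test \eqref{eq:weak} with $\f(t,\Phi(x))\chi(x/R)$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ near the origin, and let $R\to\infty$. By dominated convergence, $(\bar\rho,\bar v,\bar g)$ satisfies \eqref{eq:weak} on $\overline U$. It also satisfies \eqref{eq:energy}, so Theorem \ref{thm:main} provides a representing measure $\bar\sigma$ on pairs $(\bar\gamma,h)$.

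We claim that $\bar\gamma$ maps $\{h>0\}$ into $U$ for $\bar\sigma$-a.e.\ pair. Let $f(t,y):=|v(t,\Phi^{-1}(y))|$ for $y\in U$ and $f(t,y):=\infty$ for $y\in\partial U$. Since $\bar\rho_t(\partial U)=0$, formula \eqref{eq:tonelli} shows that $\int_0^1hf(t,\bar\gamma)\,dt<\infty$ for $\bar\sigma$-a.e.\ characteristic. Fix one of these, and a nondegenerate compact interval $I\subset\{h>0\}$. The set $O:=\{t\in I:\bar\gamma(t)\in U\}$ is relatively open and has full measure in $I$. On $O$ the curve $\gamma:=\Phi^{-1}\circ\bar\gamma$ is locally absolutely continuous, and $\dot\gamma=v(t,\gamma)\in L^1(O)$ because $\min_Ih>0$. Thus $\gamma$ is bounded on each component of $O$, that is, $\bar\gamma$ maps the component into a compact subset of $U$. Each component is therefore both open and closed in $I$. Hence $O=I$, which proves the claim.

By \eqref{eq:conv}, the map $(\bar\gamma,h)\mapsto(\Phi^{-1}\circ\bar\gamma,h)\in\car_{\R^d}$ is continuous on the set of pairs just described. Let $\sigma$ be the image of $\bar\sigma$ under this map. As in Step 3 above, $\sigma$ is concentrated on solutions of \eqref{eq:ode} with the stated regularity. Formula \eqref{eq:rep} for $\sigma$ and $\f$ is the same formula for $\bar\sigma$ and the bounded Borel function $\f\circ\Phi^{-1}$, extended by zero to $\partial U$.
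\end{proof}

The statement in \cite{as} uses a probability measure and includes an energy identity. To obtain the former, divide $\sigma$ by its total mass and multiply every $h$ by the same number; if $\sigma=0$, take the Dirac mass at the zero curve. The identity
\[
\int\!\!\int_{\{h>0\}}\Big(h|\dot\gamma|^2+\big|\tfrac{d}{dt}\sqrt h\big|^2\Big)\,dt\,d\sigma=\int_0^1\!\!\int\Big(|v|^2+\tfrac14|g|^2\Big)\,d\rho_t\,dt
\]
then follows from \eqref{eq:ode}, \eqref{eq:rep} and Tonelli's theorem.

\end{document}
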